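\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Schur $Q$-polynomials, Hankel determinants and tableaux]
{Schur $Q$-polynomials, Hankel determinants and asymptotic enumeration of marked shifted tableaux}
\author{Claude}
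\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a product formula for $Q_\lambda(1^n)$, the number of marked shifted tableaux of shape $\lambda$ in $n$ letters. It is correct up to an absolute constant factor for every strict partition with fewer than $n$ parts. If there are at most $(1-\delta)n$ parts, of any size, the relative error is $O(n^{-2})$. As applications, we find the limit shape of random marked shifted tableaux with an arbitrary limiting profile, and show that the fluctuations form a Gaussian free field with mixed boundary conditions. We also prove a law of large numbers for tensor products of polynomial representations of the queer Lie superalgebra.
\end{abstract}

\maketitle

\section{Introduction}

Schur \cite{s} introduced the polynomials $Q_\lambda$ in order to describe the spin characters of the symmetric groups. They are also generating functions for marked shifted tableaux \cite{m} and, up to a power of $2$, the characters of the simple polynomial modules of the queer Lie superalgebra $\mathfrak q(n)$ \cite{se}. The number $Q_\lambda(1^n)$ thus counts tableaux and measures dimensions.

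For ordinary Schur polynomials, the corresponding number is given by Weyl's product formula. For a general strict partition $\lambda$ of length $m$, products are available at the two ends of the range $m\le n<\infty$. If $n=m$ or $n=m+1$, then
\begin{equation}\label{typ}
Q_\lambda(1^n)=\frac{2^{m+\binom n2}}{\prod_{j<n}j!}\prod_{i=1}^m\lambda_i^{n-m}\prod_{i<j}(\lambda_i-\lambda_j).
\end{equation}
If $\lambda$ is fixed and $n\to\infty$, Schur's formula for standard shifted tableaux gives
\begin{equation}\label{sch}
Q_\lambda(1^n)\sim\prod_{i=1}^m\frac{(2n)^{\lambda_i}}{\lambda_i!}\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}.
\end{equation}
The range in between was studied by Rosengren \cite{r}. He expressed $Q_\lambda(1^n)$ through determinants, pfaffians and multiple hypergeometric series, which reduce to products for three families of staircases. We know of no earlier determination of its order of magnitude for general $\lambda$ and $n$.

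Our purpose is to show that a single product covers the whole range. For $n>m$, define $a>0$, $\theta_i>0$ and $M$ by
\begin{equation}\label{sad}
a+\sum_{i=1}^m\frac{\lambda_i}{\sqrt{\lambda_i^2+a^2}}=n,\qquad
\lambda_i=a\sinh\theta_i,\qquad M=a-\sum_{i=1}^m\frac{\tanh\theta_i}{\cosh^2\theta_i}.
\end{equation}
The product is the following hyperbolic deformation of \eqref{sch}:
\begin{multline}\label{prod}
\Pi_n(\lambda)=\Big(\frac an\Big)^{n^2/2}\Big(\frac{n^2}{aM}\Big)^{1/24}e^{(n-a)(3n-a)/4}
\prod_{1\le i<j\le m}\frac{\sinh\frac12(\theta_i-\theta_j)}{\sinh\frac12(\theta_i+\theta_j)}\\
\times\prod_{i=1}^m\frac{(a+a\cosh\theta_i)^{\lambda_i}}{\lambda_i!\,\sqrt{\cosh\theta_i}}
\exp\Big(n\theta_i-\lambda_i+\frac{\tanh\theta_i-\tanh\frac12\theta_i}{12a}\Big).
\end{multline}
Our main result, Theorem \ref{main}, states that
$$Q_\lambda(1^n)=\Pi_n(\lambda)\,e^{O(M^{-2})},$$
with an absolute implied constant. Combined with Proposition \ref{mlow}, it gives the following.
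\begin{itemize}
\item For all $\lambda$ and all $n>m$, the ratio $Q_\lambda(1^n)/\Pi_n(\lambda)$ lies between two positive absolute constants.
\item If $(n-m)/n^{1/4}\to\infty$, the ratio tends to $1$.
\item If $m\le(1-\delta)n$, the ratio is $1+O_\delta(n^{-2})$.
\end{itemize}
Nothing is assumed about the size or the distribution of the parts. For illustration, $Q_{(2,1)}(1^3)=32$ and $Q_{(3,1)}(1^6)=1680$, while \eqref{prod} gives about $32.4$ and $1680.6$.

We start from Rosengren's identification of $Q_\lambda(1^n)$ with an average over an orthogonal polynomial ensemble. The main observation is that the parts of $\lambda$ cancel poles of the weight function. What remains is a weight of Bernstein--Szeg\H o type, with one pair of poles for each positive integer that is \emph{not} a part. Theorem \ref{hank} gives the asymptotics of the Hankel determinants of all such weights, uniformly in the number and position of the poles. The proof uses the Riemann--Hilbert method \cite{fik,dk,kv}. For a fixed regular potential, expansions of Hankel determinants are well known \cite{em,bog}, and the exponent $1/24$ comes from the genus one term of \cite{ack}. Those results do not provide the uniformity needed here.

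We then turn to random tableaux and tensor products. By Proposition \ref{imag}, a partition with fewer than $n$ parts behaves like one with exactly $n$ parts, the missing ones being random and \emph{imaginary}. Theorem \ref{hank} controls these imaginary parts. This leads to Theorem \ref{lln}, which gives the limit shape of a uniformly random marked shifted tableau and a free convolution for $\mathfrak q(n)$. In Theorem \ref{gff} we identify the fluctuations with a Gaussian free field. The imaginary parts produce a Neumann condition on one arc of the boundary.

For exactly $n$ parts, these limit theorems are due to Bufetov and Gorin \cite{bg1,bg2} and Bufetov and Knizel \cite{bk}, and we use their results as input. Related results on other models include the work of Matsumoto and \'Sniady \cite{ms} on standard shifted tableaux, and the Neumann free field found by Berestycki, Lis and Qian \cite{blq} for dimers with a free boundary.

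The paper is arranged as follows. Section \ref{pre} collects background and introduces the imaginary parts. Section \ref{hs} treats Hankel determinants, and Section \ref{ps} deduces the product formula. Sections \ref{fs} and \ref{gs} contain the limit theorems. The Riemann--Hilbert analysis is placed in the Appendix.

\section{Preliminaries}\label{pre}

We write $\Delta(x)=\prod_{i<j}(x_i-x_j)$ and $p_j(x)=\sum_ix_i^j$. The upper half-plane is denoted by $\HH$. The letters $C$ and $\delta$ stand for positive constants that may change from line to line.

\subsection{Marked shifted tableaux}
A marked shifted tableau of strict shape $\lambda$ is a filling of the shifted diagram from the alphabet $1'<1<\dots<n'<n$. Rows and columns increase weakly, no primed letter is repeated in a row, and no unprimed letter is repeated in a column. Giving $k$ and $k'$ the weight $x_k$, the generating function is $Q_\lambda(x_1,\dots,x_n)$ \cite[III.8]{m}. Put
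$$\bar Q_\lambda(\xi)=Q_\lambda(e^{\xi_1},\dots,e^{\xi_n})/Q_\lambda(1^n).$$
For a uniformly random tableau, let $\lambda^{(k)}$ be the shape filled by the letters up to $k$. It has at most $k$ parts. The sequence $\lambda^{(n)},\lambda^{(n-1)},\dots$ is a Markov chain, and
\begin{equation}\label{br}
\bar Q_\lambda(\xi_1,\dots,\xi_k,0,\dots,0)=\E\,\bar Q_{\lambda^{(k)}}(\xi_1,\dots,\xi_k).
\end{equation}

\subsection{Orthogonal polynomials}
For a weight $w$ on $(0,\infty)$, the Hankel determinant of order $l$ is
$$\det_{0\le i,j<l}\Big(\int u^{i+j}w(u)\,du\Big)=\frac1{l!}\int\Delta(u)^2\prod_{i=1}^lw(u_i)\,du_i.$$
The normalized integrand is a probability density, called the \emph{ensemble} of $w$. The monic orthogonal polynomial of degree $l$ is $P_l(u)=\E\prod_i(u-u_i)$, and $\|P_l\|^2$ is the ratio of the Hankel determinants of orders $l+1$ and $l$ \cite[Chapter 2]{sz}.

\subsection{Schur $Q$-polynomials and imaginary parts}
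Given an integer $d\ge0$, we always write
$$d=2l+\ep,\qquad\ep\in\{0,1\},\qquad\alpha=\ep-\tfrac12.$$
For a strict partition $\lambda$, let $X$ be the set of positive integers that are not parts of $\lambda$, and let
$$W(y)=\frac{\pi y}{\sinh\pi y}\prod_{i=1}^m\Big(1+\frac{y^2}{\lambda_i^2}\Big)=\prod_{x\in X}\Big(1+\frac{y^2}{x^2}\Big)^{-1}.$$
Let $H_d(X)$ be the Hankel determinant of order $l$ of the weight $u^\alpha W(\sqrt u)$. When $d=n-m$, let $y_1^2,\dots,y_l^2$ be distributed as the ensemble of this weight. The \emph{completion} of $\lambda$ to length $n$ is the random vector
$$\hat\lambda=(\lambda_1,\dots,\lambda_m,iy_1,-iy_1,\dots,iy_l,-iy_l),$$
followed by a zero if $\ep=1$. Observe that $p_j(\hat\lambda)=p_j(\lambda)$ for odd $j$.

For $\ell\in\mathbb C^n$, define
$$\chi_\ell(\xi)=\frac{\prod_{j<n}j!}{2^{\binom n2}}\,\frac{\det(e^{\ell_i\xi_j})}{\Delta(\ell)V(\xi)},\qquad V(\xi)=\prod_{i<j}\tanh\frac{\xi_i-\xi_j}2.$$
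This function is analytic near $\xi=0$, where it equals $1$. Its Taylor coefficients of order $k$ are symmetric polynomials in $\ell$ of degree at most $k$.

\begin{proposition}\label{imag}
If $d=n-m\ge0$, then $\bar Q_\lambda(\xi)=\E\,\chi_{\hat\lambda}(\xi)$ near $\xi=0$, and
\begin{equation}\label{qh}
Q_\lambda(1^n)=\frac{2^{m+\binom n2}}{\pi^l\prod_{j<n}j!}\,\Delta(\lambda)\prod_{i=1}^m\lambda_i^d\cdot H_d(X).
\end{equation}
\end{proposition}

The identity \eqref{qh} is a reformulation of results in \cite[Section 5]{r}. The proof adapts the argument of the Appendix of \cite{r} to general variables.

\begin{proof}
Nimmo's formula \cite{n}, in the form of \cite[Lemma A.1]{r}, reads
$$Q_\lambda(e^\xi)=\frac{2^{m-l}}{l!\,V(\xi)}\sum_{\sigma\in S_n}\sgn(\sigma)\prod_{i=1}^me^{\lambda_i\xi_{\sigma(i)}}\prod_{k=1}^l\tanh\frac{\xi_{\sigma(m+2k-1)}-\xi_{\sigma(m+2k)}}2.$$
Insert $\tanh(t/2)=2\int_0^\infty\sin(ty)\,dy/\sinh(\pi y)$. In the alternating sum, $\sin(ty)$ may be replaced by $e^{ity}/i$. Hence
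$$Q_\lambda(e^\xi)=\frac{2^m}{i^l\,l!\,V(\xi)}\int_{(0,\infty)^l}\det(e^{\hat\lambda_i\xi_j})\prod_{k=1}^l\frac{dy_k}{\sinh\pi y_k}.$$
Both statements now follow from
\[\Delta(\hat\lambda)=\Delta(\lambda)\,\Delta(y_1^2,\dots,y_l^2)^2\prod_i\lambda_i^\ep\prod_k2iy_k^{1+2\ep}\prod_{i,k}(\lambda_i^2+y_k^2).\qedhere\]
\end{proof}

\section{Hankel determinants for Bernstein--Szeg\H o weights}\label{hs}

Let $1\le d\le N$ and $c=(c_1,\dots,c_N)\in(0,1)^N$, and put $\tau_k=(1-c_k)/(1+c_k)$. Let $H$ be the Hankel determinant of order $l$ of
$$w(u)=u^\alpha\prod_{k=1}^N\frac1{(1-\tau_k)^2+\tau_ku}.$$
In this section and in the Appendix, we write
$$\Pi=2^{d/2}\pi^l\prod_{k=1}^N(1-\tau_k)^\alpha\prod_{j,k=1}^N(1-\tau_j\tau_k)^{-1/2},\qquad M=\sum_{k=1}^Nc_k(1-c_k^2).$$
We call $c$ \emph{balanced} if $\sum_k(1-c_k)=d-\frac12$. Since $c(1-c^2)\ge\frac12\min(c,1-c)$, we have
\begin{equation}\label{dist}
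M\ge\tfrac12\operatorname{dist}\Big(\sum_k(1-c_k),\mathbb Z\Big).
\end{equation}
In particular, $M\ge\frac14$ for balanced $c$. For such $c$, let
$$\cE(c)=\log(H/\Pi)+\tfrac1{24}\log M.$$

\begin{theorem}\label{hank}
There are absolute constants $\kappa$ and $C$ such that $|\cE(c)-\kappa|\le CM^{-2}$ for all $N$, all $d$ and all balanced $c$.
\end{theorem}

We will deform one balanced vector into another. Three lemmas are needed. The first changes $N$ and $d$, the second moves the entries when $M$ is large, and the third deals with small $M$.

\begin{lemma}\label{bd}
Append an entry $c_{N+1}$ to $c$. Let either $c_{N+1}\to1$ with $d$ unchanged, or $c_{N+1}\to0$ with $d$ replaced by $d+1$. Then the new value of $H/\Pi$ tends to the old one, locally uniformly in $c$.
\end{lemma}

\begin{proof}
The first case is clear. In the second, $\tau=\tau_{N+1}\to1$; we mark the new quantities by primes. If $d$ is even, then $l'=l$ and $w'=uw/((1-\tau)^2+\tau u)\to w$. So $H'\to H$, and by inspection $\Pi'\to\Pi$.

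If $d$ is odd, then $l'=l+1$ and $w'=u^{-1}w/((1-\tau)^2+\tau u)$. The total mass of $w'$ is asymptotic to $L=\pi(1-\tau)^{-1}\prod_{k\le N}(1-\tau_k)^{-2}$. For $1\le j\le2l$, its $j$th moment tends to $\int u^{j-2}w\,du<\infty$. Thus $H'\sim LH$, and by inspection $\Pi'\sim L\Pi$.
\end{proof}

\begin{lemma}\label{grad}
There are absolute constants $M_0$ and $C$ such that, along any smooth path of balanced vectors with $M\ge M_0$,
$$|\dot\cE|\le CM^{-3}\sum_k|\dot c_k|.$$
\end{lemma}

This is proved in the Appendix. There and below, we use the variables
\begin{equation}\label{var}
u=\frac{(1+s)^2}s,\quad|s|\le1,\qquad r=\frac{1-s}{1+s},\qquad z=r^2=1-\frac4u.
\end{equation}
With $D(s)=\prod_k(1+\tau_ks)$, we have $w=u^\alpha/(D(s)D(1/s))$. For balanced $c$,
\begin{equation}\label{ephi}
s^{2l+\alpha}\,\frac{D(1/s)}{D(s)}=\prod_ks^{-c_k}\frac{s+\tau_k}{1+\tau_ks}=e^{2\phi},
\end{equation}
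where
\begin{equation}\label{phi}
\phi=\sum_k\big(c_k\artanh r-\artanh(c_kr)\big)=\sum_{j\ge1}\frac{M_jr^{2j+1}}{2j+1}.
\end{equation}
The series converges for $|r|<1$, and $M_j=\sum_kc_k(1-c_k^{2j})$ satisfies $M=M_1\le M_j\le jM$. Consequently, for $0<s<1$,
\begin{equation}\label{pb}
0\le2\phi\le\frac{Mr^3}{1-r^2},\qquad e^{-2\phi}\le e^{-2M(\artanh r-r)}=(se^{2r})^M.
\end{equation}

Let $B(u)$ be a real polynomial of degree at most $k$. The function
$$f(s)=(1-s)^{1/2}(1+s)^\ep s^kB(u)/D(s)$$
is bounded and analytic in the unit disc, and $\int_0^\pi|f(e^{i\theta})|^2d\theta=\int_0^4B^2w\,du$. Cauchy's formula therefore gives
\begin{equation}\label{sb}
|s^kB(u)|\le C\|B\|\,|D(s)|,\qquad|s|\le\tfrac12,
\end{equation}
where the norm is that of $L^2(w)$. By \eqref{ephi}, it follows for balanced $c$ that
\begin{equation}\label{tail}
B(u)^2w(u)\le C\|B\|^2s^{2(l-k)}e^{-2\phi},\qquad u\ge\tfrac92.
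\end{equation}
The constants in \eqref{sb} and \eqref{tail} are absolute.

\begin{lemma}\label{small}
Let $c$ be balanced with $M\le M^*$, and let $c'$ be obtained by appending four entries $\frac12$. Then $|\cE(c')-\cE(c)|$ is bounded in terms of $M^*$ alone.
\end{lemma}

\begin{proof}
Constants may depend on $M^*$. For $|s|\le\rho<1$, the expression $\log(1+\tau_ks)-(1-c_k)\log(1+s)$ is smooth in $c_k\in[0,1]$ and vanishes at both ends. Summing over $k$ gives
\begin{equation}\label{db}
\log\big(D(s)/(1+s)^d\big)=O_\rho(1),\qquad|s|\le\rho.
\end{equation}

We first construct a real monic polynomial $A(u)$ of degree $l$ such that
\begin{equation}\label{trial}
|s^l(1+s)^\ep A(u)|\le C|D(s)|,\qquad|s|\le1.
\end{equation}
The function $F=(s^{-l}D(s)+s^{l+\ep}D(1/s))/(1+s)^\ep$ is a Laurent polynomial invariant under $s\mapsto1/s$. It is thus a polynomial in $u$, and
$$\frac F{u^l}=\frac{D(s)}{(1+s)^d}\Big(1+s^d\frac{D(1/s)}{D(s)}\Big).$$
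On $|s|=\rho$, the modulus of $s^dD(1/s)/D(s)$ is largest at $s=\rho$, by \eqref{ephi}. There it is at most $\exp(-r+Mr^3/(1-r^2))$, by \eqref{pb}. Fix $\rho=\rho(M^*)$ so close to $1$ that this is at most $1-\delta$.

On the corresponding ellipse in the $u$-plane, $\log(F/u^l)$ is single-valued and bounded. So $F$ has exactly $l$ zeros inside the ellipse. Let $A$ be the monic polynomial with these zeros. Since $\log(A/u^l)$ is analytic outside the ellipse and vanishes at infinity, $\log(F/A)$ is given inside by the Cauchy integral of $\log(F/u^l)$. Hence $|A|\le C|F|$ on $[0,4]$. This gives \eqref{trial} on $|s|=1$, and the maximum principle extends it to the disc.

By \eqref{trial},
\begin{equation}\label{aw}
A^2w\le Cu^{-1/2}\quad(u<4),\qquad A^2w\le Ce^{-2\phi}\le C\quad(u>4).
\end{equation}
The polynomial $B=A-P_l$ has degree less than $l$, so $\|B\|^2=\int ABw\,du$. For $u\ge\frac92$, the estimates \eqref{pb}, \eqref{tail} and \eqref{aw} bound the integrand by $C\|B\|u^{-5/4}$. Using the Cauchy--Schwarz inequality for $u<\frac92$, we obtain $\|B\|\le C$.

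Now let $s_0=-\frac13$, which corresponds to $u=-\frac43$. Put $\Theta=\prod_i(\frac49+\frac13u_i)$, where the $u_i$ form the ensemble of $w$. By \eqref{sb}, \eqref{trial} and \eqref{db},
$$\E\Theta=|s_0^lP_l(-\tfrac43)|\le CD(s_0),\qquad\Theta\ge(1+s_0)^{2l}\ge\delta D(s_0).$$
With Jensen's inequality, this gives $\E\Theta^{-4}\asymp D(s_0)^{-4}$.

The vector $c'$ is balanced, with $l'=l+1$ and $w'=(\frac49+\frac13u)^{-4}w$. Thus $H'/H=\E\Theta^{-4}\cdot\min\int P^2w'\,du$, the minimum being over monic $P$ of degree $l$. The minimum is bounded above by \eqref{aw}, and below by \eqref{sb} for $w'$ at $s=0$. So $H'/H\asymp D(s_0)^{-4}\asymp\Pi'/\Pi$. Finally, $M'=M+\frac32\asymp M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hank}]
By Lemma \ref{bd}, we may append to a balanced vector an entry near $0$ or $1$, and restore the balance, with arbitrarily small changes in $\cE$ and in the old entries. Let $c$ and $\tilde c$ be balanced, with $M,\tilde M\ge2M_0$. In this way we may assume that they have the same $N$ and $d$.

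Append to $c$ one entry near $0$ and one near $1$, and move these two linearly to their mean. Do this $J$ times. We may arrange that the completed pairs lie in $[\frac13,\frac23]$, so that each contributes at least $\frac12$ to $\sum c_k(1-c_k^2)$. By Lemma \ref{grad}, the total change in $\cE$ is at most
$$C\sum_{j\ge0}(M+j)^{-3}\le CM^{-2}.$$
Do the same with $\tilde c$, and join the resulting vectors by a line segment. Along the segment, $\cE$ changes by $O((N+2J)J^{-3})$. Letting $J\to\infty$ gives
$$|\cE(c)-\cE(\tilde c)|\le C(M^{-2}+\tilde M^{-2}).$$
Hence $\cE$ has a limit $\kappa$ as $M\to\infty$, and the theorem holds for $M\ge2M_0$. For smaller $M$, a bounded number of applications of Lemma \ref{small} shows that $\cE$ is bounded.
\end{proof}

\section{A product formula}\label{ps}

We first apply Theorem \ref{hank} to $H_d(X)$. For $x,b>0$, let
$$c_x(b)=\frac x{\sqrt{x^2+b^2}},\qquad\tau_x=\frac{1-c_x}{1+c_x},\qquad\nu(b)=\sum_{x\in X}(1-c_x(b)),$$
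$$M_X(b)=b\nu'(b)=\sum_{x\in X}c_x(1-c_x^2).$$
The function $\nu$ increases from $0$ to $\infty$. Differentiation in $b$ shows that
\begin{equation}\label{int}
-\log(1-\tau_x(b))=\int_0^b(1-c_x)\frac{dt}t,\quad
-\log(1-\tau_x(b)\tau_y(b))=\int_0^b(1-c_x)(1-c_y)\frac{dt}t.
\end{equation}
This suggests the notation
$$\langle f\rangle_b=f(0)\log\frac b2+\int_0^b(f(t)-f(0))\,\frac{dt}t.$$

Let $d\ge1$, and choose $b$ with $\nu(b)=d-\frac12$. If $y^2=b^2u/4$, then $1+y^2/x^2=1+\tau_xu/(1-\tau_x)^2$. So, for a finite set $X$,
$$H_d(X)=(b/2)^{d(d-1)/2}\prod_{x\in X}(1-\tau_x)^{2l}\cdot H,$$
where $H$ belongs to the balanced vector $(c_x(b))_{x\in X}$. Theorem \ref{hank} and \eqref{int} give
\begin{multline}\label{hx}
\log H_d(X)=\kappa+\log(2^{d/2}\pi^l)+\tfrac12\big\langle(d-\tfrac12-\nu)^2\big\rangle_b\\
-\tfrac18\log(b/2)-\tfrac1{24}\log M_X(b)+O(M_X(b)^{-2}).
\end{multline}
The implied constant is absolute. Exhausting our infinite set $X$ by finite subsets, we see that \eqref{hx} holds for it as well.

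\begin{theorem}\label{main}
There are absolute constants $C,\delta>0$ with the following property. For every strict partition $\lambda$ of length $m$ and every $n>m$, the equation in \eqref{sad} has a unique solution $a>0$. Moreover, $M\ge\delta$ and
$$\big|\log Q_\lambda(1^n)-\log\Pi_n(\lambda)\big|\le CM^{-2},$$
where $M$ and $\Pi_n(\lambda)$ are given by \eqref{sad} and \eqref{prod}.
\end{theorem}

\begin{proof}
Let $d=n-m$. The number $1-c_x(t)$ is the mean of $y^2/(x^2+y^2)$ over $y=t\sin\theta$, $0<\theta<\pi/2$. The partial fraction expansion of $\coth$ then gives
$$\sum_{x=1}^\infty(1-c_x(t))=t-\tfrac12+\eta(t),\qquad\eta(t)=\int_0^{\pi/2}\frac{2t\sin\theta}{e^{2\pi t\sin\theta}-1}\,d\theta.$$
The function $\eta$ decreases strictly from $\eta(0)=\frac12$. For $t\ge1$, we have $\eta=1/(12t)+O(t^{-3})$ and $\eta'=O(t^{-2})$. Put
$$e(t)=\sum_i(1-c_{\lambda_i}(t)),\qquad F(t)=d+e(t)-t.$$
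Then $0\le e(t)\le t$ and $d-\frac12-\nu=F-\eta$. So $F$ decreases strictly, and its unique zero is the number $a$ of \eqref{sad}. Also,
$$a\ge d\ge1,\qquad M=-aF'(a)=M_X(a)-a\eta'(a),\qquad M\le a\le n.$$

We claim that $b$ may be replaced by $a$, and $M_X(b)$ by $M$, in \eqref{hx}. On $[b,a]$, the function $\nu$ increases from $d-\frac12$ by the amount $\eta(a)\le\eta(1)<\frac12$. By \eqref{dist}, $M_X\ge\delta$ on this interval. Hence $M\ge\delta$ and $\log(a/b)=O(1)$. Termwise differentiation gives $|tM_X'(t)|\le2M_X(t)$, so $M_X\asymp M$ on $[b,a]$. It follows that
$$\log(a/b)=O(1/aM),\qquad\log(M_X(b)/M)=O(1/aM).$$
Since $1/aM\le M^{-2}$ and $|F-\eta|\le\frac12$ on $[b,a]$, the claim follows.

Let $\equiv$ denote equality up to terms of the form
\begin{equation}\label{junk}
A+Bn+\sum_iJ(\lambda_i)+O(M^{-2}),
\end{equation}
where the constants $A$, $B$ and the function $J$ do not depend on $\lambda$ or $n$. Constant multiples of $m$ and $d$ have this form. By \eqref{qh}, \eqref{hx} and the asymptotics of Barnes' $G$-function,
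\begin{multline}\label{mid}
\log Q_\lambda(1^n)\equiv\frac{n^2}2\log\frac2n+\frac{3n^2}4+\frac{\log n}{12}+d\sum_i\log\lambda_i+\log\Delta(\lambda)\\
-\frac{\log a}8-\frac{\log M}{24}+\tfrac12\langle F^2\rangle_a-\langle F\eta\rangle_a+\tfrac12\langle\eta^2\rangle_a.
\end{multline}

Clearly $\langle\eta^2\rangle_a\equiv0$. In $\langle F\eta\rangle_a$, we extend the integrals containing $d$ and $e$ to infinity; the completed integrals have the form \eqref{junk}. As $d+e(t)\le2t$ for $t\ge a$, we obtain
$$-\langle F\eta\rangle_a\equiv\frac{\log a}{12}+\int_a^\infty\frac{d+e(t)}{12t^2}\,dt=\frac{\log a}{12}+\frac{n-\sum_i\tanh\frac12\theta_i}{12a}.$$
In the last term we substitute $n=a+\sum_i\tanh\theta_i$. Next, write $\tau_i=\tau_{\lambda_i}(a)=e^{-2\theta_i}$. By \eqref{int},
\begin{multline*}
\tfrac12\langle F^2\rangle_a=\frac{d^2}2\log\frac a2-d\sum_i\log(1-\tau_i)-\frac12\sum_{i,j}\log(1-\tau_i\tau_j)\\
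-na+\frac{a^2}4+\sum_i\lambda_i\log\frac{a+a\cosh\theta_i}{\lambda_i}.
\end{multline*}
We insert these expressions in \eqref{mid} and use
$$\frac{\lambda_i}{1-\tau_i}=\frac a2e^{\theta_i},\qquad\frac1{1-\tau_i^2}=\frac a2\,\frac{e^{2\theta_i}}{2\lambda_i\cosh\theta_i},$$
$$\frac{\lambda_i-\lambda_j}{1-\tau_i\tau_j}=\frac a2e^{\theta_i+\theta_j}\frac{\sinh\frac12(\theta_i-\theta_j)}{\sinh\frac12(\theta_i+\theta_j)}.$$
The powers of $a/2$ add up to $n^2/2$, and those of each $e^{\theta_i}$ to $n$. The result is $\log Q_\lambda(1^n)\equiv\log\Pi_n(\lambda)$.

It remains to determine $A$, $B$ and $J$. For empty $\lambda$ we have $a=M=n$ and $Q_\lambda(1^n)=\Pi_n(\lambda)=1$, so $A=B=0$. For $\lambda=(x)$ and $n\to\infty$, both sides are asymptotic to $(2n)^x/x!$, and $M\to\infty$. So $J(x)=0$.
\end{proof}

\begin{proposition}\label{mlow}
With $d=n-m$ and $m\ge1$, one has $M\ge\delta\min\big(d,(d^4/m)^{1/3}\big)$ for an absolute $\delta>0$.
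\end{proposition}

\begin{proof}
We have $M\ge M_X(a)=\sum_{x\in X}a^2x(x^2+a^2)^{-3/2}$ and $\nu(a)\ge d/2$. The terms with $x>a$ are at least $1-c_x(a)$. So $M\ge d/4$ if fewer than $d/4$ elements of $X$ lie in $[1,a]$. Otherwise, the terms with $x\le a$ add up to at least $\delta d^2/a$. Those with $x>a$ add up to at least $\delta a^2/(a+m)$, because $X$ omits only $m$ integers. Minimizing the sum of these two bounds over $a$ gives the result.
\end{proof}

\begin{problem}
With $t_i=e^{-\theta_i}$, the double product in \eqref{prod} is $\prod_{i<j}(t_j-t_i)/(1-t_it_j)$. The same product, with $t_i=q^{\lambda_i}$, occurs in the evaluation of $Q_\lambda(1,q,q^2,\dots)$ \cite[Proposition 3.1]{r}. Find a uniform formula for $Q_\lambda(1,q,\dots,q^{n-1})$ that contains both.
\end{problem}

\section{Relation to free convolution}\label{fs}

A measure $\mu$ on $[0,\infty)$ is \emph{admissible} if it has compact support and a density bounded by $1$. We write $|\mu|$ for its mass. Strict partitions $\lambda=\lambda(n)$ \emph{converge} to $\mu$ if $\lambda_1=O(n)$ and $n^{-1}\sum_i\delta_{\lambda_i/n}\to\mu$ weakly. Any such limit is admissible.

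The function
$$\nu_\mu(b)=\int_0^\infty(1-c_x(b))\,(dx-d\mu(x))=b-\int(1-c_x(b))\,d\mu(x)$$
increases strictly from $0$ to $\infty$. For $h>0$ with $h\ge|\mu|$, let $a\ge0$ solve $\nu_\mu(a)=h-|\mu|$, and put
\begin{align}
G_{\mu,h}(z)&=\int\frac{d\mu(x)}{z-x}+\int_0^a\frac{d\nu_\mu(b)}{\sqrt{z^2+b^2}}\label{ga}\\
&=\arsinh\frac az+\int\frac{c_x(a)\,d\mu(x)}{\sqrt{z^2+a^2}-\sqrt{x^2+a^2}}.\label{gb}
\end{align}
The square roots behave like $z$ at infinity and have their cuts on the imaginary axis. The second form follows by carrying out the integration in $b$.

Since $G_{\mu,h}(z)\sim h/z$, there is an inverse function $K_{\mu,h}(g)$ near $g=0$. We define
$$R_{\mu,h}(g)=K_{\mu,h}(g)-\frac h{\sinh g}.$$
The last term of \eqref{ga} is odd in $z$. So $h$ and $R_{\mu,h}$ determine the odd moments of $\mu$, and hence $\mu$ itself.

\begin{theorem}\label{lln}
Let $\lambda$ and $\lambda'$ have at most $n$ parts and converge to $\mu$ and $\mu'$.

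\emph{(i)} For $0<h\le1$, the random shape $\lambda^{(\lfloor hn\rfloor)}$ converges in probability to the unique admissible measure $\mu_h$ with $|\mu_h|\le h$ and
$$R_{\mu_h,h}=R_{\mu,1}.$$

\emph{(ii)} Let $\rho$ be the random strict partition defined by $\bar Q_\lambda\bar Q_{\lambda'}=\E\,\bar Q_\rho$ in $n$ variables. Then $\rho$ converges in probability to the unique admissible measure $\mu''$ with $|\mu''|\le1$ and
$$R_{\mu'',1}=R_{\mu,1}+R_{\mu',1}.$$
\end{theorem}

In (ii), $\rho$ labels an isotypic component of a tensor product of two simple $\mathfrak q(n)$-modules, chosen with probability proportional to its dimension.

We begin with the imaginary parts. Write $m_j(\ell)=n^{-j-1}p_j(\ell)$ and $\omega(v)=\frac a2(v-v^{-1})$.

\begin{lemma}\label{gas}
Let $\lambda$ converge to $\mu$ and have at most $k$ parts, where $k/n\to h>0$. Let $\hat\lambda$ be its completion to length $k$. Then $m_j(\hat\lambda)$ tends, in every $L^p$, to the coefficient of $z^{-j-1}$ in $G_{\mu,h}$. Its mean is bounded in terms of $j$ and upper bounds for $k/n$ and $\lambda_1/n$.

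If $|\mu|<h$, the variables $n(m_j-\E m_j)$ converge jointly in moments to centered Gaussian variables with covariances
\begin{equation}\label{cg}
-\frac1{(2\pi i)^2}\oint\!\!\oint\omega(v)^j\omega(v')^{j'}\,\partial_v\partial_{v'}\log\big(1-(vv')^{-2}\big)\,dv\,dv',
\end{equation}
where the contours are large circles.
\end{lemma}

\begin{proof}
Let $y\pi_i=\pi_{i+1}+\beta_i\pi_{i-1}$ be the recurrence for the monic orthogonal polynomials of $W$ on $\mathbb R$. Since $W$ is even, $\|\pi_i\|^2=H_{i+2}(X)/H_i(X)$. Thus
$$\beta_i=\frac{H_{i+2}H_{i-1}}{H_{i+1}H_i}.$$
Let $b(\cdot)$ be the inverse function of $\nu$. The function $t\mapsto\frac12\langle(t-\nu)^2\rangle_{b(t)}$ has second derivative $\log(b(t)/2)$. Moreover, $\nu(nb)/n\to\nu_\mu(b)$ and $M_X(nb)/n\to b\nu_\mu'(b)>0$, locally uniformly in $b>0$. So \eqref{hx} gives
\begin{equation}\label{rec}
\beta_i/n^2\to b^2/4\qquad\text{when}\quad i/n\to\nu_\mu(b),\quad b>0.
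\end{equation}

For a uniform bound, apply \eqref{tail} with $d=i+4$ and $\deg B=l-2$. It gives $\int uB^2w\,du\le C\|B\|^2$. Rescaling, and passing from finite to infinite $X$, we get
$$\beta_i\le\|y\pi_i\|^2/\|\pi_i\|^2\le Cb(i+\tfrac72)^2\le C(i+m+4)^2.$$

Let $\mathcal J$ be the Jacobi matrix of $W$, and let $d=k-m$. Then $\E\sum_iy_i^{2j}$ is the sum of the diagonal entries $(\mathcal J^{2j})_{ii}$ over $i<d$ with $i\equiv d\bmod2$. This proves the bound on the means. By dominated convergence, the contribution of the imaginary parts to $\E m_{2j}$ tends to
$$(-1)^j\binom{2j}j\int_0^a(b/2)^{2j}\,d\nu_\mu(b),$$
in agreement with \eqref{ga}. If $|\mu|=h$, then $d=o(n)$, and H\"older's inequality shows that this contribution tends to $0$ in every $L^p$.

Let $|\mu|<h$. The Jacobi matrix of the ensemble $(y_i^2/n^2)$ is the restriction of $\mathcal J^2/n^2$ to indices of one parity. By \eqref{rec}, its entries at bounded distance from position $l$ tend to those of the Laurent matrix with symbol $\sigma(\zeta)=\frac{a^2}4(\zeta+2+\zeta^{-1})$.

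Under this condition, Breuer and Duits \cite[Corollary 2.2]{bd} prove that the centered linear statistic of a polynomial $f$ is asymptotically normal with variance $\sum_{i\ge1}if_if_{-i}$, where $f(\sigma(\zeta))=\sum f_i\zeta^i$. Their proof gives convergence of all cumulants, hence of all moments. Since $\omega(v)^2=-\sigma(-v^2)$, this is \eqref{cg}. Convergence in $L^p$ follows.
\end{proof}

Next we state what is known for partitions with exactly $n$ parts. In that case
$$Q_\lambda=2^ns_{\lambda-(n-1,\dots,1,0)}\prod_{i<j}(x_i+x_j),$$
and the last product is itself a staircase Schur polynomial. So $\rho$ describes a tensor product of three representations of $U(n)$. Also, each step of the chain $\lambda^{(k)}$ sets one variable in a normalized Schur polynomial equal to $1$ and multiplies by $\prod_i(1+x_i)/2$. This is the chain of \cite[Section 2.2]{bk}.

The following lemma is contained in \cite[Theorem 2.7]{bg1} and \cite[Sections 3 and 6]{bk}; see also \cite[Section 2]{bg2}. The variable $1+z$ of \cite{bg2} is our $e^g$.

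\begin{lemma}\label{known}
Let $\mu$ and $\mu'$ be probability measures on $[1,3]$ with smooth densities taking values in $(0,1)$. Let $\lambda$ and $\lambda'$ be the partitions with $n$ parts obtained by scaling and rounding their quantiles. Then Theorem \ref{lln} holds, with $a=0$ throughout.

Moreover, the centered variables $n^{-j}p_j(\lambda^{(\lfloor hn\rfloor)})$ converge jointly in moments to Gaussian variables. For $h\le h'$, their covariance is
\begin{equation}\label{ck}
\frac1{(2\pi i)^2}\oint\!\!\oint_{|\omega|>|\omega'|\gg1}\frac{Z_h(\omega)^jZ_{h'}(\omega')^{j'}}{(\omega-\omega')^2}\,d\omega\,d\omega',
\end{equation}
where $Z_h(\omega)=\omega-(1-h)/\sinh G_{\mu,1}(\omega)$.
\end{lemma}

By computing residues, one sees that all limiting moments and covariances in Lemma \ref{known} are universal polynomials in the coefficients of $G_{\mu,1}$ and $G_{\mu',1}$. The next lemma shows that the expectations are polynomials already for finite $n$. We write $\mathbf m=(m_1,m_2,\dots)$, and we complete $\lambda^{(k)}$ to length $k$.

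\begin{lemma}\label{poly}
Let $k_1\le\dots\le k_r\le n$, and let $j_2,\dots,j_r$ be odd. Put $j=j_1+\dots+j_r$. There is a polynomial $A^n$ of degree at most $j$ in $m_1,\dots,m_j$ such that, for every $\lambda$ with at most $n$ parts,
$$\E\prod_{s=1}^rm_{j_s}\big(\hat\lambda^{(k_s)}\big)=\E\,A^n(\mathbf m(\hat\lambda)).$$
Similarly, $\E\prod_sm_{j_s}(\hat\rho)$ is the mean of such a polynomial in $\mathbf m(\hat\lambda)$ and $\mathbf m(\hat\lambda')$, the two completions being independent.
\end{lemma}

\begin{proof}
The operator $L_j=V^{-1}p_j(\partial_\xi)V$ acts on germs of symmetric analytic functions at $0$. It lowers the order of vanishing by at most $j$, and $L_j\chi_\ell=p_j(\ell)\chi_\ell$. By Proposition \ref{imag}, $(L_j\bar Q_\lambda)(0)=\E p_j(\hat\lambda)$ for all $j$, and $L_j\bar Q_\lambda=p_j(\lambda)\bar Q_\lambda$ for odd $j$.

Restrict $\bar Q_\lambda$ to $k_r$ variables and apply $L_{j_r}$. Then restrict to $k_{r-1}$ variables and apply $L_{j_{r-1}}$, and so on. Finally, evaluate at $0$. By \eqref{br}, the result is the first expectation, up to a power of $n$.

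This procedure is a linear functional of the Taylor coefficients of order at most $j$. Applied to $\chi_\ell$, it gives a symmetric polynomial in $\ell$ of degree at most $j$. Now use $\bar Q_\lambda=\E\chi_{\hat\lambda}$. For $\rho$, apply $\prod_sL_{j_s}$ to $\bar Q_\lambda\bar Q_{\lambda'}=\E\chi_{\hat\lambda}\chi_{\hat\lambda'}$.
\end{proof}

We use these polynomials through an interpolation argument. For each $j$, the first $j$ moments of the measures in Lemma \ref{known} fill an open subset of $\mathbb R^j$. So we can choose finitely many of these measures such that evaluation at their moment vectors is a linear isomorphism on polynomials of degree at most $j$. The inverse of this map depends continuously on the evaluation points. We conclude:

\medskip
\noindent$(*)$ \emph{Let $A^n$ and $A$ be polynomials of bounded degree in $m_1,\dots,m_j$. Suppose that, for each sequence $\lambda$ in Lemma \ref{known}, $A^n(\mathbf m(\lambda))$ tends to the value of $A$ at the moments of $\mu$. Then $A^n\to A$ coefficientwise.}
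\medskip

\noindent The same holds for two sets of variables.

\begin{proof}[Proof of Theorem \ref{lln}]
If $\lambda$ has $n$ parts, then $\lambda^{(k)}$ has $k$ parts and all completions are trivial. By Lemma \ref{known} and $(*)$, the polynomials of Lemma \ref{poly} therefore converge coefficientwise to $\prod_sA_{j_s,h_s}$, where $k_s=\lfloor h_sn\rfloor$ and
\begin{equation}\label{am}
A_{j,h}(\mathbf m)=\frac1{j+1}\operatorname*{Res}_{g=0}\Big(K(g)-\frac{1-h}{\sinh g}\Big)^{j+1}.
\end{equation}
Here $K$ is the formal inverse of $G(z)=z^{-1}+\sum_{i\ge1}m_iz^{-i-1}$.

Now let $\lambda$ be general, and let $\hat{\mathbf m}$ be the sequence of coefficients of $G_{\mu,1}$. By Lemma \ref{gas}, the expectations in Lemma \ref{poly} tend to $\prod_sA_{j_s,h_s}(\hat{\mathbf m})$. The cases $r=1,2$ show that the odd moments $m_j(\lambda^{(\lfloor hn\rfloor)})$ converge in probability to constants. Admissible measures are determined by their odd moments. So, by compactness, $\lambda^{(\lfloor hn\rfloor)}$ converges in probability to a deterministic admissible $\mu_h$, with $|\mu_h|\le h$.

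Apply Lemma \ref{gas} conditionally on $\lambda^{(\lfloor hn\rfloor)}$. It shows that, for every $j$, the mean of $m_j(\hat\lambda^{(\lfloor hn\rfloor)})$ tends to the corresponding coefficient of $G_{\mu_h,h}$. This coefficient is thus $A_{j,h}(\hat{\mathbf m})$. By Lagrange inversion,
$$K_{\mu_h,h}(g)=K_{\mu,1}(g)-\frac{1-h}{\sinh g},$$
which is (i). The proof of (ii) is the same, with $K+K'-1/\sinh g$ inside the bracket in \eqref{am}, where $K'$ belongs to the second set of variables. Compactness holds because $\rho_1\le\lambda_1+\lambda_1'$.
\end{proof}

\section{Relation to the Gaussian free field}\label{gs}

Let $\lambda$ have at most $n$ parts and converge to $\mu$, where $0<|\mu|<1$. The \emph{height function}
$$\cH_n(x,h)=\#\{i:\lambda_i^{(\lfloor hn\rfloor)}>nx\}$$
counts the letters up to $hn$ on the diagonal at distance $\lfloor nx\rfloor$ from the main one. By Theorem \ref{lln}, $\cH_n(x,h)/n\to\mu_h((x,\infty))$ in probability. To describe the fluctuations, we need a coordinate on the region where this limit is not frozen.

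Let $a>0$ be the parameter of $G_{\mu,1}$, and let $\cD=\{v\in\HH:|v|>1\}$. Put $\varpi=\frac a2(v+v^{-1})$. By \eqref{gb}, the function $G_{\mu,1}(\omega(v))$ extends from $\cD$ to $\HH$ as
$$G(v)=\log\frac{v+1}{v-1}+\int\frac{c_x(a)\,d\mu(x)}{\varpi-\sqrt{x^2+a^2}}.$$
For $v\in\cD$, this is the Cauchy transform, at $\varpi\in\HH$, of a measure with density $\frac12$ on $[-a,a]$ and density at most $1$ on $(a,\infty)$. Moreover, $G(1/\bar v)=\overline{G(v)}-i\pi$. Hence $-\pi<\im G<0$ on all of $\HH$.

It follows that $S=1/\sinh G$ maps $\HH$ into $\HH$, and that $S(1/\bar v)=-\overline{S(v)}$. The function $S-\omega$ is analytic at $\infty$ and at $0$, with the distinct values $\mp\int x\,d\mu$. Thus $\omega$ accounts exactly for the point masses at $\infty$ and $0$ in the Nevanlinna representation of $S$, and $S-\omega$ is not constant. So $\im S>\im\omega>0$ on $\HH$. We write
$$Z_h(v)=\omega-(1-h)S,\qquad h(v)=1-\frac{\im\omega}{\im S},\qquad x(v)=Z_{h(v)}(v).$$
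Then $0<h(v)<1$, and $x(v)$ is real.

\begin{lemma}\label{liq}
The map $v\mapsto(x(v),h(v))$ is a homeomorphism from $\cD$ onto an open set $\cL\subset(0,\infty)\times(0,1)$. At the point corresponding to $v$, the density of $\mu_h$ is $-\im G(v)/\pi\in(0,1)$. For almost every other $x$, the density is $0$ or $1$.
\end{lemma}

\begin{proof}
Fix $0<h<1$, and let
$$\Omega_h=\{v\in\HH:h(v)<h\}=\{v\in\HH:\im Z_h(v)>0\}.$$
We have $\im Z_h<\im\omega$, and $Z_h$ has simple poles at $0$ and $\infty$. So $Z_h:\Omega_h\to\HH$ is proper. A point with large imaginary part has one preimage near $0$, one near $\infty$ and no others. The degree is therefore $2$.

On the unit circle, $Z_h$ is purely imaginary. Hence every $z\in\HH$ with $\re z\ne0$ has exactly one preimage $v_h(z)$ in $\cD$. By Theorem \ref{lln} and analytic continuation, $G(v_h(z))=G_{\mu_h,h}(z)$.

Suppose that $v\in\cD$ and that $x=Z_h(v)$ is real and non-zero. Uniqueness of preimages forces $Z_h'(v)\ne0$. So $v_h$ extends analytically to $x$, with $v_h(x)=v$. By \eqref{ga}, $\mu_h$ has the positive density $-\im G(v)/\pi$ at $x$, so $x>0$. The value $x=0$ cannot occur either, since the open map $Z_h$ would then take negative values on $\cD$. Our map is thus injective, and invariance of domain applies.

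If $x>0$ and $(x,h)\notin\cL$, all limit points of $v_h(x+i\epsilon)$ as $\epsilon\to0$ are real. Then $\im S\to0$. Wherever $G_{\mu_h,h}(x+i0)$ exists and is finite, its imaginary part must be $0$ or $-\pi$.
\end{proof}

Let $v(x,h)$ be the inverse map. Put
$$\cG_0(v,v')=\frac1{2\pi}\log\Big|\frac{v-\bar v'}{v-v'}\Big|,\qquad\cG(v,v')=\cG_0(v,v')+\cG_0(1/\bar v,v').$$
Then $\cG$ is the Green function of $\cD$, with the Dirichlet condition on the real axis and the Neumann condition on the semicircle.

\begin{theorem}\label{gff}
For odd $j$ and $0<h<1$, the variables
$$\sqrt\pi\int_0^\infty x^{j-1}\big(\cH_n(x,h)-\E\cH_n(x,h)\big)\,dx$$
converge jointly in moments to centered Gaussian variables with covariances
$$\iint_{(x,h),\,(x',h')\in\cL}x^{j-1}(x')^{j'-1}\,\cG\big(v(x,h),v(x',h')\big)\,dx\,dx'.$$
\end{theorem}

The test functions $x^{j-1}$ span a dense subspace of the continuous functions on any interval $[0,C]$. In this sense, $\sqrt\pi(\cH_n-\E\cH_n)$ converges to the pullback of the Gaussian free field on $\cD$ with mixed boundary conditions.

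\begin{proof}
The integral of $x^{j-1}\cH_n$ equals $p_j(\lambda^{(\lfloor hn\rfloor)})/(jn^j)$. Fix finitely many pairs $(j_s,h_s)$, and let $Y_s=n^{-j_s}p_{j_s}(\lambda^{(\lfloor h_sn\rfloor)})$. Let $A_s^n$ be the polynomial that Lemma \ref{poly} attaches to $Y_s/n$.

For a set $I$ of indices, expand $\prod_{s\in I}(Y_s-nA_s^n)$, and replace each product of the $Y_s$ by its polynomial from Lemma \ref{poly}. Call the result $C_I^n$. On partitions with $n$ parts, it gives the centered joint moment. By Lemma \ref{known} and $(*)$, $C_I^n$ converges coefficientwise to the sum, over all pairings of $I$, of products of the polynomials \eqref{ck}.

For general $\lambda$, put $\mathbf m=\mathbf m(\hat\lambda)$. Expanding both sides and using Lemma \ref{poly} gives
$$\E\prod_s(Y_s-\E Y_s)=\sum_I\E\Big(C_I^n(\mathbf m)\prod_{s\notin I}n\big(A_s^n(\mathbf m)-\E A_s^n(\mathbf m)\big)\Big).$$
By Lemma \ref{gas}, $C_I^n(\mathbf m)$ tends to a constant in every $L^p$. Each remaining factor equals
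$$\nabla A_{j_s,h_s}(\hat{\mathbf m})\cdot n(\mathbf m-\E\mathbf m)+o(1)$$
in every $L^p$. So the limit is Gaussian, and its covariance is the sum of \eqref{ck} and the covariance of these linear terms.

By \eqref{am}, a variation $\dot G$ of $G$ changes $A_{j,h}$ by $(2\pi i)^{-1}\oint Z_h^j\dot G\,d\omega$. The second covariance is therefore \eqref{cg} with $\omega(v)$ and $\omega(v')$ replaced by $Z_h(v)$ and $Z_{h'}(v')$. Since $\omega-\omega'=\frac a2(v-v')(1+1/vv')$, the total covariance for $h\le h'$ is
\begin{equation}\label{ct}
\frac1{(2\pi i)^2}\oint\!\!\oint_{|v|>|v'|\gg1}Z_h(v)^jZ_{h'}(v')^{j'}\,\partial_v\partial_{v'}\log\frac{v-v'}{vv'-1}\,dv\,dv'.
\end{equation}

To move the contours, we use the following identity for odd $j$:
\begin{equation}\label{move}
\frac1{2\pi i}\oint Z_h(v)^j\,d\big(f(v)-f(1/v)\big)=\frac j\pi\int_{(x,h)\in\cL}x^{j-1}\big(\im f(v)+\im f(1/\bar v)\big)\,dx.
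\end{equation}
On the left the contour is large, and on the right $v=v(x,h)$. We need two cases:
\begin{itemize}
\item $f(v)=1/(t-v)$, with $t$ real and far outside the contour;
\item $f(v)=\frac1{2i}\log\frac{v-v'}{v-\bar v'}$, with $v'\in\HH\setminus\Omega_h$, so that $\im f=\pi\cG_0(\cdot,v')$.
\end{itemize}

To prove \eqref{move}, choose the contour so that $Z_h$ maps it onto a large circle $|z|=R_0$. The function
$$U(z)=\sum_{v\in\Omega_h,\ Z_h(v)=z}\im f(v)$$
is harmonic in the upper half of the disc $|z|\le R_0$. Write it as $\im\Phi$ with $\Phi$ analytic. Near the arc we may take $\Phi(z)=f(v_h(z))+f(1/v_h(-z))$, which extends to the whole circle and is real at $\pm R_0$. Integrate by parts, and substitute $z\mapsto-z$ in the term with $f(1/v)$. The left side of \eqref{move} becomes
$$-\frac j{2\pi i}\oint z^{j-1}\Phi(z)\,dz=\frac j\pi\lim_{\epsilon\to0}\int_{-R_0}^{R_0}x^{j-1}U(x+i\epsilon)\,dx.$$
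Here we applied Cauchy's theorem to $(z-i\epsilon)^{j-1}\Phi(z)$ on the part of the disc where $\im z>\epsilon$.

In the first case $U$ is bounded. In the second, $|U(z)|\le C+C\big|\log|z-Z_h(v')|\big|$. So the limit may be taken under the integral. Preimages that approach the real axis contribute nothing, since $\im f$ vanishes there. By Lemma \ref{liq} and symmetry, the only other limits are $v(x,h)$ when $(x,h)\in\cL$, and $1/\overline{v(-x,h)}$ when $(-x,h)\in\cL$. This proves \eqref{move}.

Apply the first case to the inner integral in \eqref{ct}, initially for real $v$ and then by analytic continuation. The result is
$$\frac{j'}\pi\int_{(x',h')\in\cL}(x')^{j'-1}\,\partial_v\big(f(v)-f(1/v)\big)\,dx',$$
where $f$ is as in the second case, with $v'=v(x',h')$. These points form a bounded set, and they lie outside $\Omega_h$ because $h'\ge h$. A second application of \eqref{move} shows that \eqref{ct} equals $jj'/\pi$ times the covariance in the theorem.
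\end{proof}

\section*{Appendix. Proof of Lemma \ref{grad}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We use the notation of Section \ref{hs}, with $c$ balanced and $M$ large. All constants are absolute. Let $\sigma_3=\operatorname{diag}(1,-1)$.

\subsection*{The Riemann--Hilbert problem}
Let $Y(u)$ be the Fokas--Its--Kitaev matrix \cite{fik}. Its first column consists of $P_l$ and $-2\pi iP_{l-1}/\|P_{l-1}\|^2$. Its second column is the Cauchy transform of $w$ times the first. Then $\det Y=1$, and $Y_+=Y_-\left(\begin{smallmatrix}1&w\\0&1\end{smallmatrix}\right)$ on $(0,\infty)$.

Since $w=O(u^{-2l-\sum c_k})$ and $\sum c_k\ge M$, we have $Yu^{-l\sigma_3}\to I$ at infinity. At $u=0$, $Y$ is bounded if $\alpha=\frac12$. If $\alpha=-\frac12$, its second column is $O(|u|^{-1/2})$.

The Christoffel--Darboux formula gives $\E\sum_i(u-u_i)^{-1}=(Y^{-1}\partial_uY)_{11}$. The $k$th pole of $w$ lies at $s=-\tau_k$, that is, at $z_k=c_k^{-2}$. Hence, with primes denoting derivatives in $z$,
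\begin{equation}\label{di}
\frac{\partial\log H}{\partial\tau_k}=-\frac l{\tau_k}-(Y^{-1}Y')_{11}(z_k)\,\frac{dz_k}{d\tau_k}.
\end{equation}
From now on we work in the $z$-plane. The intervals $0<u<4$, $u>4$ and $u<0$ become $z<0$, $0<z<1$ and $z>1$.

\subsection*{Opening the lens}
Let $g=s^{-l}(1+s)^{-\alpha}D(s)$. Then $g\sim u^l$ as $u\to\infty$, and $g^2w=e^{-2\phi}$. Let $\gamma$ be the boundary of the sector
$$|z|<\rho_0^2,\qquad|\arg z|<2\pi/3,$$
where $\rho_0\in\{2,3\}$ is chosen so that $|z_k-\rho_0^2|\ge1$. Put $T=Yg^{-\sigma_3}$ in the sector. Outside it, for $\pm\im z>0$, put
$$T=Y\begin{pmatrix}1&0\\\mp1/w&1\end{pmatrix}g^{-\sigma_3}.$$
Because $\alpha=\pm\frac12$, the function $1/w$ changes sign across $z>1$. So $T$ has no jump on $(\rho_0^2,\infty)$. Its jump matrices on $(-\infty,0)$, on $(0,1)$ and on the counterclockwise contour $\gamma$ are
$$\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\begin{pmatrix}1&e^{-2\phi}\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\e^{2\phi}&1\end{pmatrix}.$$
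The matrix $T$ is bounded at $z=0$ and $z=1$, and $T=O(|z|^{1/4})$ at $z=\infty$.

By \eqref{phi},
$$\zeta=(3\phi/2)^{2/3}=(M/2)^{2/3}z\,(1+O(z)),$$
uniformly in $c$. Fix a small disc $\mathbb D$ around $0$, independent of $c$, on which $\zeta$ is conformal and $|\arg(\zeta/z)|\le\pi/12$. Outside $\mathbb D$, we claim that
\begin{equation}\label{lens}
e^{-2\phi}\le e^{-\delta M}(1-z)^{\delta M}\ \text{ on }(0,1),\qquad|e^{2\phi}|\le e^{-\delta M}\ \text{ on }\gamma.
\end{equation}
The first bound follows from \eqref{pb}. For the second, write $r=\rho e^{i\theta}$ and
$$f(\rho)=\re\artanh(\rho e^{i\theta})=\frac12\artanh\frac{2\rho\cos\theta}{1+\rho^2}.$$
It suffices to show that $f(t\rho)-tf(\rho)\ge\delta t(1-t)$ for $0<t<1$.

On the rays, $\theta=\pm\pi/3$ and $f'(\rho)=(1-\rho^2)/(2+2\rho^2+2\rho^4)$. So $f(\rho)/\rho$ has negative derivative for all $\rho>0$, and the bound follows by compactness.

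On the arc, $\rho\in\{2,3\}$ and $\cos\theta\ge\frac12$. If $t\ge\rho^{-2}$, then $f(t\rho)\ge f(\rho)\ge\frac3{20}$. If $t<\rho^{-2}$, then $f(t\rho)\ge\frac85t\cos\theta$, while $f(\rho)\le\cos\theta$. This proves \eqref{lens}.

\subsection*{Parametrices}
Let $U=\frac1{\sqrt2}\left(\begin{smallmatrix}1&i\\i&1\end{smallmatrix}\right)$ and $T_\infty=z^{-\sigma_3/4}U$. Then $T_\infty$ has the same jump as $T$ on $(-\infty,0)$.

Let $\mathcal A(\zeta)$ be the standard Airy model solution \cite{dk}. Its jumps are those of $T$ with $\phi=0$, and
$$\mathcal A(\zeta)=\zeta^{-\sigma_3/4}\Big(I+\frac i{48\zeta^{3/2}}\begin{pmatrix}0&5\\7&0\end{pmatrix}+\frac{\mathcal A_2}{\zeta^3}+O(\zeta^{-9/2})\Big)Ue^{-\frac23\zeta^{3/2}\sigma_3},$$
with $\mathcal A_2$ diagonal. By analytic continuation, we move its two non-real rays onto the images of the rays of $\gamma$. The expansion remains valid.

In $\mathbb D$, the matrix $T_0=(\zeta/z)^{\sigma_3/4}\mathcal A(\zeta)e^{\phi\sigma_3}$ has the same jumps as $T$. On $\partial\mathbb D$,
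$$T_0T_\infty^{-1}=I+J_1+J_2+O(M^{-3}),\qquad J_1=\frac i{72\phi}\begin{pmatrix}0&5/r\\7r&0\end{pmatrix},$$
where $J_2$ is diagonal and $O(M^{-2})$.

Put $R=TT_0^{-1}$ in $\mathbb D$ and $R=TT_\infty^{-1}$ outside. Near infinity, $R$ is single-valued and $O(|z|^{1/2})$, hence analytic. Multiplying from the left by a constant matrix, we may assume that $R(\infty)=I$.

Thus $R$ solves a small-norm problem on one of two fixed compact contours. We expand its solution in a Neumann series as in \cite{dk}. The first-order term is off-diagonal. The second-order term is built from $J_2$ and from products of two off-diagonal matrices, so it is diagonal. At $z=z_k$ we obtain
\begin{equation}\label{rr}
R^{-1}R'=R_1'+(\text{a diagonal matrix})+O(M^{-3}z^{-2}).
\end{equation}
This is uniform also as $z_k\to1$, because of the factor $(1-z)^{\delta M}$ in \eqref{lens}. Here $R_1$ is the principal part of $J_1$ at $0$, which by \eqref{phi} is
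$$R_1=\frac i{72}\begin{pmatrix}0&\dfrac{15}{Mz^2}-\dfrac{9M_2}{M^2z}\\[2mm]\dfrac{21}{Mz}&0\end{pmatrix}.$$

\subsection*{Conclusion}
The matrix $T_\infty^{-1}T_\infty'$ is off-diagonal, and so is
$$T_\infty\sigma_3T_\infty^{-1}=\begin{pmatrix}0&-i/r\\ir&0\end{pmatrix}.$$
Since $r=1/c_k$ at $z_k$, it follows from \eqref{rr} that
\begin{equation}\label{tt}
(T^{-1}T')_{11}(z_k)=\tfrac12\tr(T_\infty\sigma_3T_\infty^{-1}R^{-1}R')=\frac{c_k^5}{16M}-\frac{M_2c_k^3}{16M^2}+O\Big(\frac{c_k^3}{M^3}\Big).
\end{equation}
The function $1/w$ vanishes at $z_k$. So, whether or not $z_k$ lies in the sector,
$$(Y^{-1}Y')_{11}(z_k)=(T^{-1}T')_{11}(z_k)+(\log g)'(z_k).$$
Together with the first term of \eqref{di}, the term with $g$ contributes
$$-\frac l{\tau_k}+\partial_s\log g\Big|_{s=-\tau_k}=-\frac\alpha{1-\tau_k}+\sum_{j=1}^N\frac{\tau_j}{1-\tau_j\tau_k}=\frac{\partial\log\Pi}{\partial\tau_k}.$$
As $dz_k/dc_k=-2c_k^{-3}$, equations \eqref{di} and \eqref{tt} now give
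$$\frac\partial{\partial c_k}\log\frac H\Pi=\frac{c_k^2}{8M}-\frac{M_2}{8M^2}+O(M^{-3}).$$
Along a path of balanced vectors, $\sum_k\dot c_k=0$ and $\dot M=-3\sum_kc_k^2\dot c_k$. The derivative of $\log(H/\Pi)$ is therefore $-\dot M/(24M)+O(M^{-3}\sum_k|\dot c_k|)$. This proves Lemma \ref{grad}.

\end{document}
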